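\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Concave Scrutiny in Coarse Information Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent\textit{Abstract:}
Lyu, Suen and Zhang show that an optimal experiment with $N$ signals satisfies a system of dual expectations, and that its interval widths are single-dipped when the prior density $f$ and the curvature $u''$ of the value function are logconcave. We strengthen both results. Under the same hypothesis and for every $N$, the reciprocal widths form a concave sequence, and a narrowest interval contains or adjoins the one that holds the mode of $fu''$. Every smooth profile with negative second derivative occurs for large $N$, and converses show that logconcavity is needed. For positive $f$ and $u''$ of arbitrary shape, dual expectations are sufficient for optimality once $N$ is large, provided both functions have absolutely continuous derivatives. H\"older continuous derivatives are not enough. Both results extend to S-shaped value functions.
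\end{quote}

\section{Introduction}

A scale with a handful of grades cannot be precise everywhere. Whoever draws the bands of a credit rating or an energy label must decide where the bands will be narrow, and how quickly they will widen away from that region. In this paper we ask what optimality implies about these two choices.

We work in the model of Lyu, Suen and Zhang (2023), henceforth LSZ. The state has density $f$ on $[0,1]$. A designer chooses an experiment with at most $N$ signals and obtains $u(x)$ when the posterior mean is $x$. For convex $u$, LSZ prove two theorems. The first says that the optimal experiment, an interval partition, satisfies \emph{dual expectations}: a signal is the $f$-weighted mean between its two cutoffs, and a cutoff is the $u''$-weighted mean between its two signals. The second concerns \emph{logconcave environments}, in which $f$ and $u''$ are both logconcave. There the widths $w_1,\dots,w_N$ of the intervals are single-dipped, meaning that they first fall and then rise. In these environments LSZ also show that dual expectations are sufficient for optimality.

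Our first result is a converse to the first theorem that needs no shape restriction. If $f$ and $u''$ are positive and have absolutely continuous derivatives, then for all large $N$ the optimum is the only solution of the dual expectations system. The smoothness requirement is sharp on the H\"older scale. A Lipschitz derivative suffices, while a derivative that is H\"older continuous of every order below one does not.

Our second and main result holds for every $N$. Call $1/w_k$ the \emph{scrutiny} of the $k$-th interval. In a logconcave environment, scrutiny is concave:
\[
\frac1{w_{k-1}}+\frac1{w_{k+1}}\le\frac2{w_k}.
\]
This restricts how fast the intervals can widen, and it does so without any knowledge of $f$ or $u$. For instance, a five-grade scale with widths in the proportions $3:2:1:2:3$ is single-dipped, yet it is optimal in no logconcave environment. We also locate the narrowest interval, which LSZ call the center of scrutiny. They place it between the mode of $f$ and the mode of $u''$, a range that can be the whole state space. In a logconcave environment we place it within one interval of the mode of the product $fu''$.

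We then show that little more can be said. Any smooth positive function with negative second derivative is, for large $N$, exactly the optimal scrutiny profile of some logconcave environment. A positive prior yields single-dipped widths against all logconcave curvatures only if it is itself logconcave, and symmetrically for the curvature. One might hope that logconcavity of the product $fu''$ is enough. We show that this is false for fixed $N$, although a strict and smooth version of it suffices for large $N$.

Sections \ref{s:S} and \ref{s:general} drop convexity. The first result extends to S-shaped value functions. The second extends to every $u$ for which $\max\{u'',0\}$ is logconcave, which allows a concave region at each end. Section \ref{s:disc} discusses multimodal environments and cheap talk.

\medskip
\textbf{Related literature.}
The closest work is LSZ. Tian (2022) studies optimal interval partitions for general cell payoffs, and Whitmeyer (2026) characterizes undominated finite experiments in higher dimensions. We use the integral representation of Gentzkow and Kamenica (2016). First-order conditions for finite experiments with general payoffs appear in Malamud and Schrimpf (2021).

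For quadratic $u$ the problem is scalar quantization, where uniqueness under a logconcave density goes back to Fleischer (1964), Trushkin (1982) and Kieffer (1983). For convex $u$ it is quantization with a Bregman loss. Boutoille and Pag\`es (2025) study uniqueness there under a logconcave prior and shape restrictions on $\log u''$. The limiting density of cutoffs, proportional to $(fu'')^{1/3}$, is also known (Panter and Dite, 1951; Boutoille and Pag\`es, 2026). It suggests concave scrutiny as $N\to\infty$ but implies nothing for a given $N$. We are not aware of an earlier statement of the finite inequality, even for quadratic $u$.

Uniqueness for large $N$, and its proof by topological degree, originate with Barrow, Chui, Smith and Ward (1978) and Chow (1982), who study approximation with variable knots. Their setting corresponds to the case in which one of $f$ and $u''$ is constant and the other is sufficiently smooth. We borrow their degree argument. What we add is the second weight and the sharp smoothness threshold.

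\section{Model}

The prior $F$ on $[0,1]$ has full support and a continuous density $f$. The value function $u$ is twice continuously differentiable, with $u''\ne0$ almost everywhere. Write $I_G(x)=\int_0^xG(t)\rmd t$. Given $N\ge2$, the designer chooses a distribution $G$ of posterior means with at most $N$ atoms, subject to $I_G\le I_F$ and $I_G(1)=I_F(1)$, to maximize
\begin{equation}\label{objective}
\int_0^1u\rmd G=u(1)-u'(1)I_F(1)+\int_0^1u''(t)I_G(t)\rmd t .
\end{equation}
An optimum exists by compactness.

An $N$-interval partition has cutoffs $0=s_0<\dots<s_N=1$ and signals $x_k=\phi(s_{k-1},s_k)$, where $\phi(a,b)$ is the prior mean conditional on $(a,b)$. Let $w_k=s_k-s_{k-1}$ and $d_k=x_{k+1}-x_k$. We merge cutoffs and signals into one sequence by setting $z_{2k}=s_k$ and $z_{2k-1}=x_k$. Its \emph{gaps} are $a_i=z_i-z_{i-1}$. Put $\Delta_i=a_i+a_{i+1}$, so that $\Delta_{2k-1}=w_k$ and $\Delta_{2k}=d_k$. Let $h_i=f$ for odd $i$ and $h_i=u''$ for even $i$. The dual expectations system is
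\begin{equation}\tag{DE}\label{DE}
E_i(z):=\int_{z_{i-1}}^{z_{i+1}}(z_i-t)h_i(t)\rmd t=0,\qquad i=1,\dots,2N-1 .
\end{equation}
By a \emph{solution} we always mean one with $0=z_0<z_1<\dots<z_{2N}=1$. We use three results of LSZ.
\begin{itemize}
\item[(A)] If $u$ is strictly convex, every optimum is an $N$-interval partition that solves \eqref{DE} (their Theorem 1 and Proposition 2).
\item[(B)] In a logconcave environment, \eqref{DE} has only one solution (their Proposition 1).
\item[(C)] Suppose $u$ is convex on $[0,\bar t\,]$ and concave on $[\bar t,1]$, and revealing nothing does not solve the problem with unlimited signals. Then every optimum is an $N$-interval partition that solves \eqref{DE} and has $s_{N-1}<\bar t$ (their Proposition 7).
\end{itemize}

\section{Convex Value Functions}

Call a function \emph{regular} if it is positive on $[0,1]$ and has an absolutely continuous derivative.

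\begin{theorem}\label{t:suff}
\begin{itemize}
\item[(i)] Suppose $f$ and $u''$ are regular. There is $N_0$ such that \eqref{DE} has exactly one solution for every $N\ge N_0$. For these $N$, dual expectations are necessary and sufficient for optimality.
\item[(ii)] Let $u''\equiv1$. There is a positive density $f$, with $f'$ H\"older continuous of every order $\alpha<1$, such that for infinitely many $N$ some solution of \eqref{DE} is not optimal.
\end{itemize}
\end{theorem}

We prove part (i) here and part (ii) in the Appendix. At a solution $z$, multiply the $i$-th row of the Jacobian $DE(z)$ by $h_{i+1}(z_i)$. The result is the symmetric matrix of the quadratic form
\[
Q(v)=\sum_{i=1}^{2N-1}m_iv_i^2-2\sum_{i=1}^{2N}\nu_iv_{i-1}v_i,\qquad v_0=v_{2N}=0,
\]
where
\[
m_i=h_{i+1}(z_i)\int_{z_{i-1}}^{z_{i+1}}h_i(t)\rmd t,\qquad \nu_i=a_i\,h_i(z_{i-1})\,h_{i-1}(z_i).
\]

\begin{lemma}\label{l:degree}
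Suppose $f$ and $u''$ are positive. If $Q$ is positive definite at every solution, then there is exactly one solution.
\end{lemma}

\begin{proof}
For positive weights, $E_i=0$ implies that $a_i$ and $a_{i+1}$ vanish together. The gaps sum to one, so $E$ has no zero on the boundary of the simplex $\{0<z_1<\dots<z_{2N-1}<1\}$. Its Brouwer degree is therefore unchanged when both weights are deformed linearly to the constant $1$. With constant weights the only zero is equally spaced and has $Q(v)=\frac1{2N}\sum_i(v_i-v_{i-1})^2$. Hence the degree is $1$. By hypothesis, each zero of the original map contributes $+1$ to it.
\end{proof}

\begin{lemma}\label{l:gaps}
If $\log f$ and $\log u''$ are $K$-Lipschitz, then every solution satisfies
\[
|\log(a_{i+1}/a_i)|\le K\Delta_i/2\qquad\text{and}\qquad e^{-K}\le 2Na_i\le e^{K}.
\]
\end{lemma}

\begin{proof}
By the mean value theorem, $E_i=0$ gives $a_i^2h_i(\xi)=a_{i+1}^2h_i(\xi')$ for some $\xi,\xi'\in[z_{i-1},z_{i+1}]$. This proves the first bound. As $\sum_i\Delta_i\le2$, any two gaps are within a factor $e^K$ of each other.
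\end{proof}

\begin{proof}[Proof of Theorem \ref{t:suff}(i)]
All estimates below are uniform over $i$ and over solutions. By Lemma \ref{l:gaps}, $a_i$, $m_i$ and $\nu_i$ are of exact order $1/N$, and $\Delta_{i+1}/\Delta_i=1+O(1/N)$.

For a function $V$ with absolutely continuous derivative, write $V_i=V(z_i)$ and
\[
\zeta_i=V_i\,(\nu_iV_{i-1}+\nu_{i+1}V_{i+1}-m_iV_i).
\]
The term in parentheses equals $h_{i+1}(z_i)$ times
\[
\Big[(t-z_i)h_i(t)V(t)\Big]_{z_{i-1}}^{z_{i+1}}-V_i\int_{z_{i-1}}^{z_{i+1}}h_i\rmd t
=\int_{z_{i-1}}^{z_{i+1}}\big[(t-z_i)(h_iV)'+(V-V_i)h_i\big]\rmd t .
\]
Let $W_i=(h_iV)'/h_i$, and let $\bbE_i$ denote expectation under the density proportional to $h_i$ on $(z_{i-1},z_{i+1})$. Since $\bbE_i[t-z_i]=0$,
\begin{equation}\label{zeta}
\zeta_i=V_im_i\,\bbE_i\Big[(t-z_i)\int_{z_i}^tW_i'(y)\rmd y+\int_{z_i}^t(t-y)V''(y)\rmd y\Big].
\end{equation}

Now take $V=(fu'')^{-1/3}$. Jacobi's substitution $v_i=V_i\eta_i$ gives
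\begin{equation}\label{jacobi}
Q(v)=\sum_{i=1}^{2N}\nu_iV_{i-1}V_i(\eta_i-\eta_{i-1})^2-\sum_{i=1}^{2N-1}\zeta_i\eta_i^2 .
\end{equation}
This choice of $V$ yields $W_1+W_2=-V'$, and hence $V''=-W_1'-W_2'$ almost everywhere. We claim that consecutive $\zeta_i$ nearly cancel, in the sense that
\begin{equation}\label{partial}
Z:=\max_j\Big|\sum_{i\le j}\zeta_i\Big|=o(N^{-2}).
\end{equation}
Fix $\eps>0$. Choose continuous $\omega_1,\omega_2$ such that $e=|W_1'-\omega_1|+|W_2'-\omega_2|$ has integral below $\eps$, and let $\chi=(\omega_1-\omega_2)/2$. In \eqref{zeta}, replace $W_1',W_2',V''$ by $\omega_1,\omega_2,-\omega_1-\omega_2$. Uniform continuity and $\bbE_i(t-z_i)^2=(1+o(1))\Delta_i^2/12$ give
\[
\zeta_i=(-1)^{i+1}\frac{\Delta_i^3}{12}\,(Vfu''\chi)(z_i)+o(N^{-3})+O(N^{-2})\int_{z_{i-1}}^{z_{i+1}}e(t)\rmd t,
\]
where the constant in the last term does not depend on $\eps$. The leading terms are $O(N^{-3})$, and any two consecutive ones sum to $o(N^{-3})$. Thus $\limsup N^2Z$ is at most a fixed multiple of $\eps$, which proves \eqref{partial}.

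Let $T=\sum_i|\eta_i-\eta_{i-1}|$. Since $\eta_0=\eta_{2N}=0$, we have $\max_i|\eta_i|\le T/2$. Summation by parts and the Cauchy--Schwarz inequality give
\[
\Big|\sum_i\zeta_i\eta_i^2\Big|\le Z\sum_i|\eta_i^2-\eta_{i-1}^2|\le ZT^2\le 2NZ\sum_i(\eta_i-\eta_{i-1})^2 .
\]
Here $2NZ=o(1/N)$. By \eqref{jacobi} there is $c>0$ such that, for large $N$,
\begin{equation}\label{coercive}
Q(v)\ge\frac cN\sum_{i=1}^{2N}(\eta_i-\eta_{i-1})^2
\end{equation}
at every solution. Lemma \ref{l:degree} gives uniqueness, and by (A) the solution is the optimum.
\end{proof}

\subsection{The shape of scrutiny}

We now fix $N$ and impose no smoothness beyond that of the model.

\begin{theorem}\label{t:concave}
In a logconcave environment, the optimal partition has the following properties.
\begin{itemize}
\item[(i)] The sequences $\{1/w_k\}_{k=1}^N$ and $\{1/d_k\}_{k=1}^{N-1}$ are concave.
\item[(ii)] If $fu''$ attains its maximum in $[s_{j-1},s_j]$, then $w_1\ge\dots\ge w_{j-1}$ and $w_{j+1}\le\dots\le w_N$. The smallest width is therefore attained at an index in $\{j-1,j,j+1\}$.
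\end{itemize}
\end{theorem}

The proof replaces each weight, on each interval, by the exponential weight with the same mean. Let
\[
M(y)=\frac1{1-e^{-y}}-\frac1y,\qquad M(0)=\frac12,
\]
be the mean of the density proportional to $e^{yt}$ on $[0,1]$. Its derivative is a variance, so $M'>0$. Also $M$ maps $\mathbb R$ onto $(0,1)$, and $M(-y)=1-M(y)$. For $l,r>0$ there is thus a unique \emph{implied slope} $\gamma=\gamma(l,r)$ with $\int_{-l}^rte^{\gamma t}\rmd t=0$. With $w=l+r$, it is determined by
\begin{equation}\label{lr}
l=wM(\gamma w),\qquad r=wM(-\gamma w).
\end{equation}
We have $\gamma(r,l)=-\gamma(l,r)$. Writing $J=\int_{-l}^rt^2e^{\gamma t}\rmd t$, implicit differentiation gives
\begin{equation}\label{dgamma}
\frac{\partial\gamma}{\partial l}=\frac{le^{-\gamma l}}{J}>0,\qquad
\frac{\partial\gamma}{\partial r}=-\frac{re^{\gamma r}}{J}<0 .
\end{equation}
Set $\gamma_i=\gamma(a_i,a_{i+1})$. The next lemma allows $u''$ to change sign, for use in Section \ref{s:general}. Its hypothesis holds for any solution in a logconcave environment, since $f$ and $u''$ are then positive on $(0,1)$.

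\begin{lemma}\label{l:slopes}
Suppose $f$ and $\max\{u'',0\}$ are logconcave. Let $z$ be a solution with $u''(s_k)>0$ for $k=1,\dots,N-1$. Then for $i=1,\dots,2N-3$,
\[
\gamma_i\ \ge\ (\log h_i)'(z_{i+1}^-)\ \ge\ (\log h_i)'(z_{i+1}^+)\ \ge\ \gamma_{i+2}.
\]
\end{lemma}

\begin{proof}
Write $h=h_i=h_{i+2}$. Both weights are positive on a neighborhood of $[s_1,s_{N-1}]$, which contains $z_{i+1}$. So the two derivatives are finite, and the middle inequality is logconcavity.

Let $\beta=(\log h)'(z_{i+1}^+)$. To the right of $z_{i+1}$, the function $h(t)e^{-\beta t}$ is nonincreasing while it is positive, and it never becomes positive again. Its value $c$ at $z_{i+2}$ is positive. Hence $(t-z_{i+2})(h(t)-ce^{\beta t})\le0$ on $[z_{i+1},z_{i+3}]$. Integrating and using $E_{i+2}=0$ gives
\[
\int_{z_{i+1}}^{z_{i+3}}(t-z_{i+2})e^{\beta t}\rmd t\ge0,
\]
that is, $\beta\ge\gamma_{i+2}$. The first inequality follows by reflection.
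\end{proof}

We also need two facts about $M$, which are proved in the Appendix.

\begin{lemma}\label{l:M}
On the whole real line, $3M'\le M(1-M)$ and $1/M$ is convex.
\end{lemma}

The main step is an inequality for six consecutive gaps.

\begin{lemma}\label{l:six}
Let $a_1,\dots,a_6>0$ satisfy $\gamma_1\ge\gamma_3\ge\gamma_5$ and $\gamma_2\ge\gamma_4$. Then
\[
\frac1{a_1+a_2}+\frac1{a_5+a_6}\le\frac2{a_3+a_4}.
\]
\end{lemma}

\begin{proof}
We pass to reciprocals. Let $p_i=1/a_i$, $\rho_i=1/(a_i+a_{i+1})$ and $\Gamma(p,q)=\gamma(1/p,1/q)$. By \eqref{dgamma}, $\Gamma_q>0$ and
\[
-\frac{\Gamma_p}{\Gamma_q}=\Big(\frac{M(y)}{1-M(y)}\Big)^3e^{-y}=:\kappa(q/p),
\qquad\text{where}\quad \frac{M(y)}{1-M(y)}=\frac qp .
\]
Here $y$ increases with $q/p$. The derivative of $\log\kappa$ with respect to $y$ is $3M'/(M(1-M))-1$, so $\kappa$ is nonincreasing by Lemma \ref{l:M}. Replacing $y$ by $-y$ shows that $\kappa(p/q)=1/\kappa(q/p)$. Put $\kappa_0=\kappa(p_3/p_4)$.

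\emph{Step 1.} We use $\gamma_2\ge\gamma_4$ to show that
\begin{equation}\label{step1}
p_5-p_3\le\kappa_0\,(p_4-p_2).
\end{equation}
Let $X=p_4-p_2$ and $Y=p_5-p_3$, and suppose $Y>\kappa_0X$. Along the segment from $(p_2,p_3)$ to $(p_4,p_5)$, the derivative of $\Gamma$ has the sign of $Y-\kappa(q/p)X$. There are three cases.
\begin{itemize}
\item If $X\ge0$, then $Y>0$. On the segment $q\ge p_3$ and $p\le p_4$, so $\kappa(q/p)\le\kappa_0$.
\item If $X<0$ and $Y\le0$, then on the segment $q\le p_3$ and $p\ge p_4$, so $\kappa(q/p)\ge\kappa_0$.
\item If $X<0<Y$, then $Y$ and $-\kappa(q/p)X$ are both positive.
\end{itemize}
In each case $Y-\kappa(q/p)X>0$ throughout. Hence $\gamma_4>\gamma_2$, a contradiction.

\emph{Step 2.} Let $P(\rho,\gamma)=\rho/M(\gamma/\rho)$ for $\rho>0$. By \eqref{lr}, $p_i=P(\rho_i,\gamma_i)$ and $p_{i+1}=P(\rho_i,-\gamma_i)$. The function $P$ is decreasing in $\gamma$. It has $P_\rho>0$, because $1/P$ is the mean under the weight $e^{\gamma t}$ on $[0,1/\rho]$. It is convex in $\rho$, because $P_{\rho\rho}=\gamma^2\rho^{-3}(1/M)''(\gamma/\rho)\ge0$ by Lemma \ref{l:M}.

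Let $A=P_\rho(\rho_3,\gamma_3)$ and $B=P_\rho(\rho_3,-\gamma_3)$. From $\gamma_1\ge\gamma_3\ge\gamma_5$ we obtain
\begin{align*}
p_5&\ge P(\rho_5,\gamma_3)\ge p_3+A(\rho_5-\rho_3),\\
p_2&\ge P(\rho_1,-\gamma_3)\ge p_4+B(\rho_1-\rho_3).
\end{align*}
The curve $\rho\mapsto(P(\rho,\gamma_3),P(\rho,-\gamma_3))$ is a level curve of $\Gamma$ through $(p_3,p_4)$. Therefore $B/A=\kappa(p_4/p_3)=1/\kappa_0$. Together with \eqref{step1}, this gives
\[
\rho_5-\rho_3\le\frac{p_5-p_3}{A}\le\frac{p_4-p_2}{B}\le\rho_3-\rho_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:concave}]
By (A) and Lemma \ref{l:slopes}, any six consecutive gaps satisfy the hypothesis of Lemma \ref{l:six}. Hence $1/\Delta_{i-2}+1/\Delta_{i+2}\le2/\Delta_i$ for $3\le i\le 2N-3$. Odd and even $i$ give the two claims in (i).

For (ii), note that $\gamma_i+\gamma_{i+1}=\gamma(a_i,a_{i+1})-\gamma(a_{i+2},a_{i+1})$. By \eqref{dgamma},
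\begin{equation}\label{sign}
\gamma_i+\gamma_{i+1}\quad\text{has the sign of}\quad a_i-a_{i+2}=\Delta_i-\Delta_{i+1}.
\end{equation}
If $1\le i\le2j-4$, then $z_{i+2}\le s_{j-1}$. Lemma \ref{l:slopes} and logconcavity give
\[
\gamma_i+\gamma_{i+1}\ge(\log fu'')'(s_{j-1}^-)\ge0,
\]
since $s_{j-1}$ lies weakly to the left of a maximizer. Thus $\Delta_1\ge\dots\ge\Delta_{2j-3}$, and so $w_1\ge\dots\ge w_{j-1}$. The other half is symmetric.
\end{proof}

Since $\gamma_i+\gamma_{i+1}$ is nonincreasing in $i$, \eqref{sign} also recovers the result of LSZ that the whole sequence $\{\Delta_i\}$ is single-dipped. Concavity adds bounds that hold uniformly over environments.

\begin{corollary}
In a logconcave environment, $w_k<\frac{j-1}{k-1}\,w_j$ for $1<k<j$, and $w_k<\frac{N-j}{N-k}\,w_j$ for $j<k<N$.
\end{corollary}

\begin{proof}
Apply concavity at the indices $1,k,j$, or at $j,k,N$, and use $1/w_1>0$ and $1/w_N>0$.
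\end{proof}

In particular, an interval other than the first and the last is less than twice as wide as either neighbor. For odd $N$, the middle interval is less than twice as wide as the narrowest.

\subsection{Sharpness}

We first ask whether logconcavity has further implications. The implied slopes give a complete answer when both cutoffs and signals are observed. The next two propositions are proved in the Appendix.

\begin{proposition}\label{p:exact}
\begin{itemize}
\item[(i)] A sequence $0=z_0<\dots<z_{2N}=1$ lists the optimal cutoffs and signals of some logconcave environment if and only if $\gamma_i\ge\gamma_{i+2}$ for all $i$.
\item[(ii)] Let $\Pi\in C^2[0,1]$ satisfy $\Pi>0$ and $\Pi''<0$. For every large $N$ there is a logconcave environment, with a uniform prior, in which the optimal $1/w_k$ is proportional to $\Pi(k/N)$.
\end{itemize}
\end{proposition}

Taking $\Pi$ close to a nonconstant affine function shows that $\{w_k^{-p}\}$ need not be concave for any $p>1$. So the exponent in Theorem \ref{t:concave} is the best possible. We turn to its hypothesis.

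\begin{proposition}\label{p:converse}
Suppose $f$ and $u''$ are positive on $[0,1]$. If for infinitely many $N$ some optimum has concave scrutiny, then $fu''$ is logconcave. If for infinitely many $N$ some optimum has single-dipped widths, then $fu''$ is quasiconcave. Consequently, the following are equivalent for a positive prior density $f$:
\begin{itemize}
\item[(a)] $f$ is logconcave;
\item[(b)] with $u''\equiv1$, optimal scrutiny is concave for every $N$;
\item[(c)] with $u''(t)=e^{\lambda t}$, optimal widths are single-dipped for every $\lambda\in\mathbb R$ and every $N$.
\end{itemize}
The same equivalence holds with the roles of $f$ and $u''$ exchanged.
\end{proposition}

The necessary condition, that $fu''$ be logconcave, is not sufficient even for single-dipped widths.

\begin{example}\label{ex}
Fix an odd $N\ge3$. Let $u''(t)=e^{\lambda|t-1/2|}$ with $\lambda>0$, and let $f$ be proportional to $1/u''$. Then $fu''$ is constant. Put $a=wM(\lambda w)$ and $b=w-a<a$, and choose $w$ by continuity so that $(N+1)a+(N-1)b=1$. Place a signal at $1/2$, and on each side of it lay off the $N$ gaps $a,b,a,\dots,b,a$. This solves \eqref{DE}, by symmetry at $1/2$ and because $\gamma(a,b)=\lambda=-\gamma(b,a)$. The middle interval has width $2a$, and all others have the smaller width $a+b$.

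For small $\lambda$ this is the optimum. Indeed, by Lemma \ref{l:gaps} all solutions tend to the equally spaced one as $\lambda\to0$. Their forms $Q$ then tend to $\frac1{2N}\sum_i(v_i-v_{i-1})^2$, so Lemma \ref{l:degree} and (A) apply.
\end{example}

\section{S-shaped Value Functions}\label{s:S}

When $u$ is S-shaped, the top interval does not shrink as $N$ grows. Its lower cutoff is then almost pinned down, and Theorem \ref{t:suff} applies to the intervals below it. The proof is in the Appendix.

\begin{proposition}\label{p:S}
Suppose $u''>0$ on $[0,\bar t)$ and $u''\le0$ on $[\bar t,1]$, where $0<\bar t<1$, and revealing nothing does not solve the problem with unlimited signals. Let $f$ be regular, and let $u''$ have an absolutely continuous derivative. Then for all large $N$, the optimum is the only solution of \eqref{DE} with $s_{N-1}<\bar t$.
\end{proposition}

LSZ reach this conclusion for every $N$ under logconcavity. Proposition \ref{p:S} places no restriction on the shape of $f$, or of $u''$ within the convex region. Concave scrutiny for S-shaped $u$ is a special case of the next result.

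\section{General Value Functions}\label{s:general}

If $u''$ changes sign twice, the optimum can use two signals on one interval without dividing it into subintervals (Kleiner, Moldovanu and Strack, 2021; Arieli et al., 2023). For this reason LSZ confine their treatment of general $u$ to interval partitions. With a single convex region, this difficulty can arise only when the optimum uses two signals in all. The following statement is about optima among all information structures.

\begin{proposition}\label{p:general}
Suppose $f$ and $\max\{u'',0\}$ are logconcave. Every optimum with at least three atoms is an $N$-interval partition that solves \eqref{DE} and has $u''(s_k)>0$ for $k=1,\dots,N-1$. It satisfies both conclusions of Theorem \ref{t:concave}.
\end{proposition}

\begin{proof}
Let the optimum $G$ have atoms $x_1<\dots<x_n$, with $n\ge3$. Define $s_0=0$ and $F(s_k)=G(x_k)$. Then $I_G$ is the maximum of the lines
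\[
I_F(s_k)+F(s_k)(t-s_k)-\delta_k,\qquad k=0,\dots,n,
\]
with $\delta_0=\delta_n=0$. The constraint $I_G\le I_F$ says that every $\delta_k\ge0$. For $1\le k<n$ the $k$-th line is active on $[x_k,x_{k+1}]$. Any small change in $(s_k,\delta_k)$ that keeps $\delta_k\ge0$ gives a feasible distribution with $n$ atoms. Differentiating \eqref{objective} and using $f(s_k)>0$, we get
\begin{equation}\label{foc}
\int_{x_k}^{x_{k+1}}(t-s_k)u''(t)\rmd t=0,\qquad \int_{x_k}^{x_{k+1}}u''(t)\rmd t\ge0,
\end{equation}
with equality in the second condition if $\delta_k>0$.

The set where $u''>0$ is an interval, and $u''<0$ almost everywhere outside it. By \eqref{foc} it meets every $(x_k,x_{k+1})$. Its endpoints $t_1,t_2$ therefore satisfy $t_1<x_2\le x_{n-1}<t_2$. So $u''$ changes sign at most once on each $[x_k,x_{k+1}]$, and for some $t_0$ the function $(t-t_0)u''(t)$ has a strict constant sign almost everywhere there. The two integrals in \eqref{foc} cannot then both vanish. Hence all $\delta_k=0$, so $G$ is the interval partition with cutoffs $s_k$. By \eqref{foc} it solves \eqref{DE} with $n$ signals.

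If $s_{n-1}\ge t_2$, then
\[
\int_{x_{n-1}}^{x_n}(t-s_{n-1})u''\rmd t=\int_{x_{n-1}}^{x_n}(t-t_2)u''\rmd t-(s_{n-1}-t_2)\int_{x_{n-1}}^{x_n}u''\rmd t<0,
\]
contrary to \eqref{foc}. So $s_{n-1}<t_2$, and symmetrically $s_1>t_1$. If $n<N$, splitting $(s_1,s_2)$ would raise the payoff, as $u$ is strictly convex there. Thus $n=N$. Lemma \ref{l:slopes} now applies, and the proof of Theorem \ref{t:concave} goes through unchanged.
\end{proof}

\section{Discussion}\label{s:disc}

\subsection{Multimodal environments}

LSZ give a numerical example in which a bimodal curvature produces two dips. With enough signals, this reflects a general law, which we prove in the Appendix.

\begin{proposition}\label{p:large}
Suppose $f$ and $u''$ are positive and twice continuously differentiable on $[0,1]$. Then, uniformly in $k$, the optimum satisfies
\[
\frac1{w_{k+1}}-\frac1{w_k}=\frac13(\log fu'')'(s_k)+o(1/N).
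\]
\end{proposition}

Cutoffs are spaced at order $1/N$. For large $N$ the left side is therefore strictly monotone in $k$ on any closed interval where $(\log fu'')''\ne0$. Two consequences follow, both for large $N$. First, if $(\log fu'')''<0$ on $[0,1]$, scrutiny is strictly concave even if neither factor is logconcave. Second, if the critical points of $fu''$ are interior and nondegenerate, then $w_k-w_{k+1}$ changes sign once near each of them and nowhere else. The widths then have exactly one dip for each local maximum of $fu''$.

\subsection{Connection with cheap talk}

Concavity can distinguish designed coarseness from strategic coarseness. In the uniform-quadratic model of Crawford and Sobel (1982) with nonzero bias, equilibrium widths form a nonconstant arithmetic progression. They are monotone, and hence single-dipped. But their reciprocals are strictly convex. By Theorem \ref{t:concave}, such a partition with three or more intervals is optimal in no logconcave environment.

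\section{Conclusion}

In a logconcave environment, optimal scrutiny is concave for any number of signals, and it peaks next to the mode of $fu''$. For regular weights of any shape, dual expectations determine the optimum once signals are plentiful. Two questions remain. The threshold $N_0$ in Theorem \ref{t:suff} is not explicit, and that theorem does not cover weights that vanish. Also, Proposition \ref{p:exact}(i) uses the signals as well as the cutoffs. We do not have an explicit necessary and sufficient test, at a fixed $N$, that uses the cutoffs alone.

\appendix
\section*{Appendix}

\begin{proof}[\bf Proof of Theorem \ref{t:suff}(ii)]
Let $u''\equiv1$, and let $f$ be positive and $C^1$. An optimum minimizes
\[
L(z)=\frac12\sum_k\int_{s_{k-1}}^{s_k}(t-x_k)^2f(t)\rmd t
\]
over all increasing $z$. Since $\partial L/\partial z_i=h_{i+1}(z_i)E_i(z)$, the Hessian form of $L$ at a solution is $Q$. Call $f$ \emph{bad at $N$} if, at some solution, $Q$ is nonsingular and takes a negative value. Such a solution is not optimal. By the implicit function theorem, being bad at $N$ is preserved by small $C^1$ perturbations of $f$.

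Fix a smooth positive density $f$ and $\alpha<1$. We construct smooth densities $\hat f$, bad at $N$, that tend to $f$ in $C^{1,\alpha}$ as $N\to\infty$. For large $N$, let $z$ be the solution for $f$. Its form $Q$ is positive definite by \eqref{coercive}, and its gaps are at least $c/N$ for some $c>0$. Choose a smooth even $\psi$, supported in $[-1,1]$, with $\psi(0)=1$ and $\int_0^1\psi\rmd t=\int_0^1t\psi\rmd t=0$. Set
\[
\hat f(t)=f(t)+\eps\sum_{k=1}^{N-1}\psi\Big(\frac{N(t-s_k)}c\Big),\qquad \frac{\log N}{N^2}\le\eps\le\frac{2\log N}{N^2}.
\]
Then $\|\hat f-f\|_{C^{1,\alpha}}=O(N^{\alpha-1}\log N)$. Each interval keeps its mass and its mean, so $z$ is still a solution. Since $\hat f(s_k)=f(s_k)+\eps$ and $a_{2k}=a_{2k+1}=d_k/2$, the new form is
\[
\hat Q(v)=Q(v)+\eps\sum_{k=1}^{N-1}d_k\,v_{2k}\,(v_{2k}-v_{2k-1}-v_{2k+1}).
\]
Take $v_i=V(z_i)$ with $V(t)=t(1-t)$. Then $Q(v)=-\sum_i\zeta_i=O(N^{-2})$ by \eqref{zeta}, while the sum multiplying $\eps$ tends to $-\int_0^1V^2\rmd t$. Hence $\hat Q(v)<0$ for large $N$. The determinant of $\hat Q$ is a polynomial in $\eps$ that is nonzero at $0$, so we can choose $\eps$ to make $\hat Q$ nonsingular. Thus $\hat f$ is bad at $N$.

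Start from $f_0\equiv1$ and $r_0=1/2$. Inductively, choose a smooth density $f_j$ that is bad at some $N_j>N_{j-1}$ and satisfies
\[
\|f_j-f_{j-1}\|_{C^{1,\,j/(j+1)}}\le2^{-j}\min\{r_0,\dots,r_{j-1}\}.
\]
Then choose $r_j>0$ so that all densities within $C^1$ distance $r_j$ of $f_j$ are bad at $N_j$. The sequence converges in $C^{1,\alpha}$ for every $\alpha<1$. Its limit is a density that is at least $1/2$ and is bad at every $N_j$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l:M}]
Write $M(y)=\frac12+\frac12\coth(y/2)-1/y$. For $y\ne0$,
\[
M'=\frac1{y^2}-\frac1{2(\cosh y-1)},\qquad
M(1-M)=\frac{\sinh y}{y(\cosh y-1)}-\frac1{y^2}-\frac1{2(\cosh y-1)} .
\]
Therefore
\[
M(1-M)-3M'=\frac{y^2+y\sinh y-4(\cosh y-1)}{y^2(\cosh y-1)} .
\]
The numerator equals $\sum_{n\ge3}(2n-4)y^{2n}/(2n)!\ge0$. (This is a known inequality of Wilker type.)

For the second claim, note that
\[
\frac1{M(-y)}=y+\frac{y^2}{e^y-1-y}=y+\frac1{\varphi(y)},\qquad \varphi(y)=\int_0^1(1-t)e^{yt}\rmd t .
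\]
Let $T$ have density proportional to $(1-t)e^{yt}$ on $[0,1]$. Then $(1/\varphi)''=(2(\bbE T)^2-\bbE T^2)/\varphi$. This is nonnegative by a classical moment bound from reliability theory, whose proof is short. The density of $T$ is logconcave, so its survival function $H$ is logconcave. As $H(0)=1$, it follows that $H(a+b)\le H(a)H(b)$ for $a,b\ge0$. Integrating over $a$ and $b$ gives $\bbE T^2/2\le(\bbE T)^2$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:exact}]
(i) Necessity is Lemma \ref{l:slopes}. Conversely, let $\log f$ be continuous with slope $\gamma_{2k-1}$ on $[s_{k-1},s_k]$, and normalize $f$. Let $\log u''$ be continuous with slope $\gamma_{2k}$ on $[x_k,x_{k+1}]$, with its first and last pieces prolonged to $0$ and $1$. Both logarithms are concave, and $z$ solves \eqref{DE} by the definition of the $\gamma_i$. By (A) and (B), $z$ is optimal.

(ii) Let $1/w_k=\lambda_N\Pi(k/N)$, where $\lambda_N$ makes the widths sum to one and so is of exact order $N$. Put each signal at the midpoint of its interval. Then $\gamma_i=0$ for odd $i$. From \eqref{lr} and $M(y)=\frac12+\frac y{12}+O(y^3)$,
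\[
\gamma(l,r)=\frac32\Big(\frac1r-\frac1l\Big)\Big(1+O\big((l/r-1)^2\big)\Big)\qquad\text{as }l/r\to1 .
\]
Hence $\gamma_{2k}=3\lambda_N[\Pi((k+1)/N)-\Pi(k/N)]+O(N^{-2})$. From one $k$ to the next, the leading term falls by at least a fixed positive multiple of $1/N$. So $\gamma_{2k}$ is decreasing for large $N$. The construction in (i) applies and gives a uniform prior.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:converse}]
We first derive the cube-root rule in the form we need. Let $\Lambda=(fu'')^{1/3}/Y$, with $Y$ chosen so that $\int_0^1\Lambda\rmd t=1$, and let $y_k=\int_{s_{k-1}}^{s_k}\Lambda\rmd t$. Relative to full information, the $k$-th interval loses
\[
\int_{s_{k-1}}^{s_k}\big[u(t)-u(x_k)-u'(x_k)(t-x_k)\big]f(t)\rmd t .
\]
Because $x_k$ minimizes $\int_{s_{k-1}}^{s_k}(t-x)^2f\rmd t$, this lies between $(\min f)(\min u'')w_k^3/24$ and $(\max f)(\max u'')w_k^3/24$, with extrema taken over the interval. Equal widths lose $O(N^{-2})$ in total, so the largest optimal width tends to zero. Along any sequence of partitions with this property, the total loss is $(1+o(1))Y^3\sum_ky_k^3/24$.

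Comparison with $y_k\equiv1/N$ shows that optimal partitions satisfy $\frac1N\sum_k(Ny_k)^3\le1+o(1)$. Since $\sum_ky_k=1$ and $y^3-1-3(y-1)=(y-1)^2(y+2)$, we get $\frac1N\sum_k(Ny_k-1)^2\to0$. Let $S$ be the inverse of $t\mapsto\int_0^t\Lambda$. Then $s_{\lceil N\tau\rceil}\to S(\tau)$ for every $\tau$. Along a subsequence of the given values of $N$, we also have $Ny_{\lceil N\tau\rceil}\to1$ for almost every $\tau$. For these $\tau$,
\[
\frac1{Nw_{\lceil N\tau\rceil}}\longrightarrow\Pi(\tau):=\Lambda(S(\tau)).
\]
The three-point inequalities that define concavity and quasiconcavity pass to this limit, and they extend to all points by continuity. If the widths are single-dipped, then $\Pi$ is quasiconcave, and so is $\Lambda$. If scrutiny is concave, then $\Pi$ is concave. In that case $\Lambda(t)=\Pi(\int_0^t\Lambda)$ shows that $\log\Lambda$ has the nonincreasing right derivative $\Pi'_+(\int_0^t\Lambda)$ on $(0,1)$, so $\Lambda$ is logconcave.

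Theorem \ref{t:concave} shows that (a) implies (b) and (c), and we have just shown that (b) implies (a). Under (c), $\log f(t)+\lambda t$ is quasiconcave for every $\lambda$. Given $a<b$, choose $\lambda$ to equate its values at $a$ and $b$. Quasiconcavity then says that $\log f$ lies above its chord on $[a,b]$, which is (a). The argument is symmetric in $f$ and $u''$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:S}]
By (C), every optimum is a solution with $s_{N-1}<\bar t$. It remains to show that for large $N$ there is at most one such solution.

For $s\in[0,\bar t\,]$, let $b(s)=\phi(s,1)$ and $\Psi(s)=\int_s^{b(s)}(t-s)u''\rmd t$. Then $\Psi(\bar t)<0$. At a zero $s<\bar t$ of $\Psi$ we must have $b>\bar t$, and $(\bar t-s)\int_s^bu''\rmd t=\int_s^b(\bar t-t)u''\rmd t>0$. At such a point,
\[
\Psi'(s)=(b-s)u''(b)\,b'(s)-\int_s^bu''\rmd t<0 .
\]
So $\Psi$ has at most one zero.

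For a solution with $s=s_{N-1}<\bar t$, the last two equations of \eqref{DE} give
\begin{equation}\label{top}
\Psi(s)=\int_{x_{N-1}}^s(s-t)u''(t)\rmd t>0 .
\end{equation}
Hence $\Psi$ has a unique zero $s^*$, with $s<s^*<\bar t$, and $\Psi>0$ on $[0,s^*)$. The other equations form the system with $N-1$ signals on $[0,s]$. Both weights are regular on $[0,s^*]$, so by Lemma \ref{l:gaps} the right side of \eqref{top} is $O(N^{-2})$. Fix $\delta\in(0,s^*)$ such that $\Psi'<0$ on $U=[s^*-\delta,s^*]$. For large $N$, every solution under consideration has $s\in U$.

The proof of Theorem \ref{t:suff}(i) applies on $[0,s]$ uniformly in $s\in U$, since the same $V,\omega_1,\omega_2$ serve for all these intervals. For large $N$ the system on $[0,s]$ thus has a unique solution. By the implicit function theorem it is $C^1$ in $s$. Let $v$ be the derivative of its interior points with respect to $s$, and let $X(s)$ be its last signal. Differentiating the system gives $Q(v)=\nu_{2N-2}X'(s)$. The last summand in \eqref{coercive} gives $Q(v)\ge c'X'(s)^2/N$ for some $c'>0$. As $\nu_{2N-2}=O(1/N)$, we conclude that $X'=O(1)$. Therefore
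\[
\frac{\mathrm d}{\mathrm ds}\int_{X(s)}^s(s-t)u''\rmd t=\int_X^su''\rmd t-(s-X)u''(X)X'=O(1/N).
\]
For large $N$, the left side of \eqref{top} minus the right side is strictly decreasing on $U$. It vanishes at most once.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:large}]
We use Lemma \ref{l:gaps} throughout. Let $b_i=a_i-a_{i+1}$, which is twice the signed distance from the midpoint of $(z_{i-1},z_{i+1})$ to $z_i$. Expand $h_i$ to second order about that midpoint. The quadratic term contributes nothing to the first moment, and the midpoint is within $O(N^{-2})$ of $z_i$. Hence
\[
b_i=\frac{\Delta_i^2}6(\log h_i)'(z_i)+o(N^{-3}).
\]
We have the identities
\[
w_k-w_{k+1}=b_{2k-1}+2b_{2k}+b_{2k+1},\qquad 2d_k-w_k-w_{k+1}=b_{2k+1}-b_{2k-1}.
\]
The first expression is $O(N^{-2})$ and the second is $O(N^{-3})$. So $d_k^2=w_kw_{k+1}(1+O(N^{-2}))$. Let $r=w_k/w_{k+1}=1+O(1/N)$. Dividing the first identity by $w_kw_{k+1}$ gives
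\[
\frac1{w_{k+1}}-\frac1{w_k}=\frac{r(\log f)'(x_k)+r^{-1}(\log f)'(x_{k+1})}6+\frac{(\log u'')'(s_k)}3+o(1/N).
\]
Finally, $r+r^{-1}=2+O(N^{-2})$ and $x_k+x_{k+1}-2s_k=O(N^{-2})$. The first fraction is therefore $\frac13(\log f)'(s_k)+o(1/N)$.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Arieli, I., Y. Babichenko, R. Smorodinsky and T. Yamashita (2023). Optimal persuasion via bi-pooling. \emph{Theoretical Economics} 18, 15--36.
\item Barrow, D. L., C. K. Chui, P. W. Smith and J. D. Ward (1978). Unicity of best mean approximation by second order splines with variable knots. \emph{Mathematics of Computation} 32, 1131--1143.
\item Boutoille, G. and G. Pag\`es (2025). Optimal Bregman quantization: existence and uniqueness of optimal quantizers revisited. arXiv:2506.01746.
\item Boutoille, G. and G. Pag\`es (2026). Zador theorem for optimal quantization with respect to Bregman divergences. arXiv:2604.02354.
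\item Chow, J. (1982). On the uniqueness of best $L_2[0,1]$ approximation by piecewise polynomials with variable breakpoints. \emph{Mathematics of Computation} 39, 571--585.
\item Crawford, V. and J. Sobel (1982). Strategic information transmission. \emph{Econometrica} 50, 1431--1451.
\item Fleischer, P. E. (1964). Sufficient conditions for achieving minimum distortion in a quantizer. \emph{IEEE International Convention Record}, part 1, 104--111.
\item Gentzkow, M. and E. Kamenica (2016). A Rothschild--Stiglitz approach to Bayesian persuasion. \emph{American Economic Review} 106(5), 597--601.
\item Kieffer, J. C. (1983). Uniqueness of locally optimal quantizer for log-concave density and convex error weighting function. \emph{IEEE Transactions on Information Theory} 29, 42--47.
\item Kleiner, A., B. Moldovanu and P. Strack (2021). Extreme points and majorization: economic applications. \emph{Econometrica} 89, 1557--1593.
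\item Lyu, Q., W. Suen and Y. Zhang (2023). Coarse information design. arXiv:2305.18020. Result numbers refer to the revised version.
\item Malamud, S. and A. Schrimpf (2021). Persuasion by dimension reduction. arXiv:2110.08884.
\item Panter, P. F. and W. Dite (1951). Quantization distortion in pulse-count modulation with nonuniform spacing of levels. \emph{Proceedings of the IRE} 39, 44--48.
\item Tian, J. (2022). Optimal interval division. \emph{Economic Journal} 132, 424--435.
\item Trushkin, A. V. (1982). Sufficient conditions for uniqueness of a locally optimal quantizer for a class of convex error weighting functions. \emph{IEEE Transactions on Information Theory} 28, 187--198.
\item Whitmeyer, M. (2026). Bins. arXiv:2609.27888.
\end{list}

\end{document}
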